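\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[a4paper]{geometry}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prp}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\dd}{\mathrm{d}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\ii}{\mathrm{i}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\eps}{\varepsilon}
\newcommand{\mass}{\mathfrak{m}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\av}[1]{\langle #1\rangle}
\DeclareMathOperator{\expect}{\mathbb{E}}
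\DeclareMathOperator{\prob}{\mathbb{P}}

\title[The matching measure in high dimensions]{Absolute continuity of the matching measure in the bulk for high-dimensional lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the matching measure of $\Z^d$. This is the limiting distribution of the zeros of the monomer-dimer partition function, and also the spectral measure of the tree of self-avoiding walks. Ab\'ert, Csikv\'ari and Hubai conjectured that it is absolutely continuous. We prove this in the bulk in high dimensions: after rescaling by $\sqrt{2d-1}$, on any compact subset of $(-2,2)\setminus\{0\}$ and for all large $d$, the measure has a density, which is uniformly close to the semicircle. The proof is a Peierls argument between two complex conjugate phases.
\end{abstract}

\maketitle

\section{Introduction}

The purpose of this paper is to show that the zeros of the monomer-dimer model on $\Z^d$ have a limiting density in the bulk when $d$ is large.

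Heilmann and Lieb \cite{HL} proved that the matching polynomial of a finite graph has only real zeros. Along large boxes or tori, the distribution of these zeros converges to the \emph{matching measure} of $\Z^d$ \cite{ACFK,ACH}. By a theorem of Godsil \cite{Godsil}, this is also the spectral measure at the root of the tree of self-avoiding walks. It is explicit for $d=1$, where it is the arcsine law. No formula is known for $d\ge2$.

Ab\'ert, Csikv\'ari and Hubai \cite{ACH} showed that the matching measure of $\Z^d$ has no atoms, and conjectured that it is absolutely continuous (AC); see the paragraph following their Theorem~1.4. Bencs and M\'esz\'aros \cite{BM} extended the absence of atoms to all infinite connected vertex-transitive graphs. When the degree tends to infinity, rescaled matching measures converge weakly to the semicircle law \cite{Frenkel}, but this carries no information on their spectral type. To our knowledge, the existence of a nonzero AC part was not known for any $d\ge 2$.

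Two neighbouring problems have been solved by methods which do not apply here. Absolutely continuous spectrum is stable under weak disorder on regular trees \cite{Klein} and on a class of trees of finite cone type \cite{KLW}. In high dimension the tree of self-avoiding walks is close to a regular tree, but it has infinitely many cone types, and its branches are not independent. For the Ising model, the Lee--Yang zeros have a density at very low temperature, by Pirogov--Sinai theory \cite{BBCK}; see also the discussion in \cite{JN}. The monomer-dimer model arises instead in the limit of high temperature \cite{HL}, and has no ground states to expand around. We will nevertheless find two phases in it, and prove that interfaces between them are suppressed.

\subsection{Some definitions}

If $G$ is a finite graph with $n$ vertices and $m_k$ matchings of size $k$, its matching polynomial is $\sum_k(-1)^km_kx^{n-2k}$. We write $\rho_G$ for the uniform probability measure on its zeros. For the torus $\Lambda=(\Z/L\Z)^d$, the measures $\rho_\Lambda$ converge weakly as $L\to\infty$ to the matching measure $\rho_{\Z^d}$ \cite[Theorem 1.2]{ACH}. This is the only result we use without proof, apart from textbook analysis.

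Let $\nu_d$ be the image of $\rho_{\Z^d}$ under $x\mapsto x/\sqrt{2d-1}$. It is supported in $[-2,2]$. For $\Im z>0$ put
\[
g_d(z)=\int\frac{\dd\nu_d(E)}{z-E},\qquad m_z=\int_{-2}^2\frac{\varrho_{\rm sc}(E)\,\dd E}{z-E},\qquad \varrho_{\rm sc}(E)=\frac{\sqrt{4-E^2}}{2\pi}.
\]
Then $m_z+m_z^{-1}=z$ and $|m_z|<1$.

\subsection{Main results}

\begin{thm}\label{thm:main}
Let $I\subset(-2,2)\setminus\{0\}$ be compact. For every sufficiently small $\delta>0$ there is $d_0(I,\delta)$ such that for all $d\ge d_0$,
\[
\sup_{E\in I}\ \sup_{0<\eta\le\delta}\ |g_d(E+\ii\eta)-m_{E+\ii\eta}|\le\delta .
\]
\end{thm}

The point is that the bound holds down to the real axis, in a fixed dimension.

\begin{cor}\label{cor:ac}
Let $I\subset(-2,2)\setminus\{0\}$ be compact and $\eps>0$. For all large $d$, the restriction of $\nu_d$ to $I$ is absolutely continuous, and its density $\varrho_d$ satisfies $|\varrho_d-\varrho_{\rm sc}|\le\eps$ almost everywhere on $I$. In particular, $\nu_d$ converges to the semicircle law in total variation, and the mass of its singular part tends to zero.
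\end{cor}

\begin{rem}
We do not prove the full conjecture. Low dimensions remain open, and in high dimensions we do not exclude a singular part in shrinking neighbourhoods of $0$ and $\pm2$. At $\pm 2$ the two phases merge. At $0$ the cancellation used in \S\,\ref{sec:detour} disappears.
\end{rem}

The proof is a continuity argument in $\eta$, as in the local semicircle law for random matrices \cite{ESY}. In Section~\ref{sec:green} we formulate a hypothesis, saying that the Green's function is within $\delta$ of $m_z$ in the presence of sparse complex potentials. In Section~\ref{sec:local} we show that the recursion for the matching polynomial locally allows only two phases, in which the Green's function is $m_{E+\ii0}$ or its conjugate. In Section~\ref{sec:peierls} we show that each disagreement between neighbouring phases costs a small factor, and run a Peierls argument in a two-dimensional plane. In Section~\ref{sec:ac} we use this to improve $\delta$ to $\delta/2$, through a cancellation between self-avoiding walks which differ by short detours.

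\section{Green's functions in a sparse potential}\label{sec:green}

We fix $I$ as in Theorem~\ref{thm:main}. Constants $C,c>0$ depend only on $I$, unless they carry a subscript. The parameter $\delta$ is small in terms of $I$, then $d$ is large in terms of $\delta$, and $L$ is large in terms of everything else. We write
\[
D=2d,\qquad a=\frac1{D-1},\qquad z=E+\ii\eta,\qquad E=2\cos\theta\in I,\qquad 0<\eta\le\delta,
\]
with $\theta\in(0,\pi)$, and
\[
m=m_{E+\ii0}=\ee^{-\ii\theta},\qquad\rho=\sin\theta\ge c.
\]
Note that $|m_z-m|\le C\delta$. The ball of radius $R$ around $y$ in the torus $\Lambda$ is $B_R(y)$. The letter $b$ denotes one of the $D$ signed coordinate vectors, and $\expect_b$ is the uniform average over them.

\subsection{The multivariate matching polynomial}

Let $T_v=\partial/\partial x_v$ act on polynomials in $(x_v)_{v\in\Lambda}$ which are affine in each variable. Thus $T_v^2=0$. By an \emph{operator} we mean a polynomial in the $T_v$; all operators commute. We put $T_S=\prod_{v\in S}T_v$ and view edges as sets of two vertices. For $t\in\C^\Lambda$, the operator $\prod_v(1+t_vT_v)$ is the shift $F(x)\mapsto F(x+t)$. Define
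\begin{equation}\label{e:Z}
Z(x)=\prod_{e\text{ edge}}(1-aT_e)\prod_{v\in\Lambda}x_v,\qquad \av{A}_x=\frac{(AZ)(x)}{Z(x)} .
\end{equation}
This is the matching polynomial with vertex weights $x_v$ and edge weights $a$. The polynomial $T_SZ$ is that of $\Lambda\setminus S$. For a set $\cF$ of edges, $\prod_{e\in\cF}(1+aT_e)Z$ is that of $\Lambda$ with these edges deleted. If all $x_v$ equal $z$, then by transitivity $\av{T_v}_x$ is the Stieltjes transform of the rescaled measure $\rho_\Lambda$.

Splitting matchings according to how they cover $v$ gives
\begin{equation}\label{e:rec}
\Big(x_v-a\sum_{w\sim v}T_w\Big)T_vZ=Z .
\end{equation}
The same recursion holds for the polynomial $Z'$ of any subgraph. As in \cite{HL}, induction on the number of vertices shows that if all $\Im x_v>0$, then
\begin{equation}\label{e:herglotz}
Z'(x)\ne0\qquad\text{and}\qquad \Im\frac{Z'(x)}{T_vZ'(x)}\ge\Im x_v .
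\end{equation}
We will use the following classical consequence, of Hermite--Biehler type.

\begin{lem}\label{lem:reflect}
If $\Im x_v>0$, $\Re x_v'=\Re x_v$ and $|\Im x'_v|\le\Im x_v$ for all $v$, then $|Z'(x')|\le|Z'(x)|$.
\end{lem}

\begin{proof}
Write $\Im x=p+q$ and $\Im x'=p-q$ with $p_v,q_v\ge0$. The polynomial $\beta\mapsto Z'(\Re x+\ii p+\beta q)$ has no zeros in $\Im\beta>0$. So its modulus at $-\ii$ is at most its modulus at $\ii$.
\end{proof}

\subsection{The hypothesis}

For $\tau\in\C$ let $\varpi(\tau)=\min(|\tau|,|\tau|^{1/10})$. This function is subadditive, it lies between $\min(1,|\tau|)$ and $|\tau|$, and $\varpi(\lambda\tau)\le\lambda^{1/10}\varpi(\tau)$ for $\lambda\in[0,1]$. Set
\[
M=D^{0.6},\qquad \mass(t)=\max_y\sum_{v\in B_6(y)}\varpi(t_v),
\]
\[
\cC_r=\{t\in\C^\Lambda:\ \Im t_v\ge\delta|\Re t_v|\text{ for all }v,\ \ \mass(t)\le rM\}.
\]
We write $z+t$ for the vector $(z+t_v)_v$, and call a site $v$ \emph{good} if $|t_v|\le\delta$. If $t\in\cC_r$ with $r\le3$, a ball of radius $6$ has at most $3M/\delta=o(D)$ sites which are not good. Let
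\[
\Delta(z)=\max\big\{|\av{T_v}_{z+t}-m_z|:\ t\in\cC_1,\ v\in\Lambda,\ t_v=0\big\}.
\]
Since $\cC_1$ is compact, $\Delta$ is continuous. Our hypothesis is:

\medskip
\noindent\textbf{(H)}\quad $\Delta(z)\le\delta$.
\medskip

Theorem~\ref{thm:main} will follow from the next statement, proved in Section~\ref{sec:ac}.

\begin{prp}\label{prp:boot}
Let $\delta\le\delta_0(I)$, $d\ge d_0(I,\delta)$, $\eta_*\in(0,\delta]$ and $L\ge L_0(I,\delta,d,\eta_*)$. Let $E\in I$ and $\eta\in[\eta_*,\delta]$. If $\eta=\delta$, or if \emph{\textbf{(H)}} holds, then $\Delta(z)\le\delta/2$.
\end{prp}

We first draw some consequences of \textbf{(H)}. Observe that
\begin{equation}\label{e:lower}
|1+\tau g|\ge c(1+|\tau|)\qquad\text{if }\Im\tau\ge0\text{ and }|g-m|\le C\delta,
\end{equation}
because $\Im(1/g)\ge\rho/2$. For $x=z+t$ with all $\Im t_v\ge0$, and for $\tau\in\R^\Lambda$, define the weight
\[
W_x(\tau)=\prod_v\frac{|1+(t_v+\tau_v)m|}{|1+t_vm|}\,\ee^{C_0\delta\min(1,|\tau_v|)} ,
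\]
where $C_0=C_0(I)$ is fixed in the next lemma. It satisfies
\begin{equation}\label{e:W}
W_x(\tau)\le\ee^{C\sum_v|\tau_v|},\qquad W_x(\tau+\tau')\le W_x(\tau)\,W_{x+\tau}(\tau'),
\end{equation}
and it is multiplicative over disjoint supports.

\begin{lem}\label{lem:H}
Assume \emph{\textbf{(H)}}. There is $\kappa=\kappa(I,\delta)\in(0,1/2]$ such that the following holds for large $d$.
\begin{enumerate}[\rm (a)]
\item If $t\in\cC_{1+3\kappa}$, then $\av{T_v}_{z+t}=\hat g/(1+t_v\hat g)$, where $\hat g$ does not depend on $t_v$ and $|\hat g-m|\le C\delta$.
\item If $x=z+t$ with $t\in\cC_{1+\kappa}$, and $\tau$ is real with $\mass(\tau)\le\kappa M$, then
\[
|Z(x+\tau)|\le W_x(\tau)|Z(x)|.
\]
\item Let $x=z+t$ with $t\in\cC_1$. Let $Q\subset\Lambda$ have at most $D^{3/2}$ sites, and at most $D^{1/10}$ in each ball of radius $6$. Then for every operator $A$,
\[
|\av{T_QA}_x|\le2\,|\av{T_Q}_x|\ \max\big\{|\av{A}_{z+t'}|:\ t'\in\cC_{1+\kappa},\ t'=t\text{ off }Q\big\}.
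\]
\end{enumerate}
\end{lem}

\begin{proof}
(a) Since $Z$ is affine in $x_v$, the formula holds with $\hat g$ the value at $t_v=0$. So let $t_v=0$. By \eqref{e:herglotz}, the map $\lambda\mapsto\av{T_v}_{z+\lambda t}$ sends the sector $|\arg\lambda|<\arctan\delta$ holomorphically into the lower half-plane. For $\lambda=(1+3\kappa)^{-10}$ we have $\lambda t\in\cC_1$, so the value there is within $C\delta$ of $m$. By the Schwarz--Pick lemma, the value at $\lambda=1$ differs from it by at most $\delta$ if $\kappa$ is small.

(b) Put $t_v'=t_v+\tau_v+\ii\delta\min(|\tau_v|,|t_v+\tau_v|)$. Then $\Im t'_v\ge\delta|\Re t'_v|$ and $|t_v'-t_v|\le2|\tau_v|$. Lemma~\ref{lem:reflect} gives $|Z(x+\tau)|\le|Z(z+t')|$. Change $t$ into $t'$ one coordinate at a time. All intermediate vectors lie in $\cC_{1+3\kappa}$, and each step multiplies $Z$ by $(1+t_v'\hat g)/(1+t_v\hat g)$. By \eqref{e:lower}, the logarithmic derivative of this ratio in $\hat g$ satisfies
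\[
\Big|\frac{t_v'-t_v}{(1+t'_v\hat g)(1+t_v\hat g)}\Big|\le C\min(1,|\tau_v|).
\]
So replacing $\hat g$ by $m$ costs a factor $\ee^{C\delta\min(1,|\tau_v|)}$. Replacing $|1+t'_vm|$ by $|1+(t_v+\tau_v)m|$ costs a factor of the same form, again by \eqref{e:lower}.

(c) For $S\subset Q$, let $t^S$ equal $0$ on $S$, $\ii D^2$ on $Q\setminus S$, and $t$ elsewhere. Then $\mass(t^S)\le M+D^{0.3}$, so $t^S\in\cC_{1+\kappa}$. For every multi-affine $F$,
\[
T_QF(x)=(\ii D^2)^{-|Q|}\sum_{S\subset Q}(-1)^{|S|}F(z+t^S).
\]
By (a) and \eqref{e:lower}, $|Z(z+t^S)|\le(CD^{-2})^{|S|}|Z(z+t^\emptyset)|$. These factors sum to at most $1/3$ over $S\ne\emptyset$. Apply the formula to $F=AZ$ and to $F=Z$, and divide.
\end{proof}

\section{The two local phases}\label{sec:local}

This section does not use \textbf{(H)}. We define ``spin'' operators $s_v$ and their local averages by
\[
T_v=\cos\theta-\ii\rho s_v,\qquad P_\pm(v)=\frac{1\pm s_v}2,\qquad\sigma_u=\expect_b s_{u+b},\qquad p_u^\pm=\frac{1\pm\sigma_u}2 .
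\]
The values $s_v=1$ and $s_v=-1$ correspond to $T_v=m_+:=m$ and $T_v=m_-:=\overline m$. We have
\begin{equation}\label{e:P}
P_+(v)=\frac{-\overline m\,(1-mT_v)}{m-\overline m},\qquad P_-(v)=\frac{m\,(1-\overline mT_v)}{m-\overline m}.
\end{equation}
The relation $s_v^2=1$ is false, since $T_v^2=0$. We will see that $\sigma_u^2=1$ holds approximately, as a consequence of \eqref{e:rec}.

\subsection{Null operators}

Fix $y\in\Lambda$ and let $B=B_4(y)$. Let $x=z+t$, where all $\Im t_v\ge0$ and $\sum_{v\in B}\varpi(t_v)\le3M$. Let $F$ be any multi-affine polynomial which satisfies the recursion \eqref{e:rec} at every $v\in B_3(y)$. We set
\[
\|F\|=\|F\|_{x,y}=\max\Big\{\frac{|F(x+\tau)|}{W_x(\tau)}:\ \tau\in\R^B,\ \sum_v|\tau_v|\le D^{0.55}\Big\}.
\]
All operators in this section involve only sites of $B$. We write $o(1)$ for a quantity which tends to zero when \emph{first $d\to\infty$ and then $\delta\to0$}, uniformly in $z$, $x$, $F$ and the choice of sites.

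Writing $2hT_v=(1+hT_v)-(1-hT_v)$ and using \eqref{e:W}, we get
\begin{equation}\label{e:crude}
|T_SF(x)|\le\big(h^{-1}\ee^{Ch}\big)^{|S|}\|F\|\qquad\text{if }0<h\le1\text{ and }h|S|\le D^{0.55}.
\end{equation}
At good sites there is a sharp bound. A \emph{unit} at $v$ is an operator $A_+P_+(v)+A_-P_-(v)$ with $A_\pm\in\C$ and $|A_\pm|\le1$.

\begin{lem}\label{lem:units}
Let $A_1,\dots,A_j$ be units at distinct good sites outside $S$. If $d$ is large in terms of $\delta$, $j$ and $|S|$, then
\[
|T_SA_1\cdots A_jF(x)|\le C^{|S|}(1+C\delta)^j\|F\|.
\]
\end{lem}

\begin{proof}
We claim that each unit can be written as $\sum_ic_i(1+\tau_iT_v)$, with real $|\tau_i|\le1/\delta$ and $\sum_i|c_i|\,|1+\tau_im|\le1+C\delta$. By convexity we may assume $|A_\pm|=1$. Write the unit as $\alpha+\beta T_v$. Then $|\alpha+\beta m|=|\alpha+\beta\overline m|=1$, so $\alpha\overline\beta$ is real. If $|\beta|\le|\alpha|/\delta$ we are done. Otherwise the unit is $\beta(T_v+\gamma)$ with $|\gamma|<\delta$ and $|\beta|\le1+C\delta$, and we use $T_v+\gamma=\delta(1+T_v/\delta)+(\gamma-\delta)$.

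The lemma follows, since the factor of $W_x(\tau)$ at a good site is at most $(1+C\delta)|1+\tau_vm|$. The factor $T_S$ is handled as in \eqref{e:crude}.
\end{proof}

An operator is \emph{bounded} if its degree and the sum of the moduli of its coefficients are bounded independently of $d$ and $\delta$. A bounded operator $A$ is \emph{null} if for every fixed $N$,
\[
\max_{S\subset B,\ |S|\le N}|T_SAF(x)|\le o(1)\|F\| .
\]
We write $A\approx A'$ if $A-A'$ is null. The product of a null operator and a bounded operator is null. By \eqref{e:crude}, a bounded operator whose coefficients have total modulus $o(1)$ is null.

Put $\overline T_v=\expect_bT_{v+b}=\cos\theta-\ii\rho\sigma_v$. If $v\in B_3(y)$ is good, then $|x_v-E|\le2\delta$, and the recursion gives, for bounded $|S|$,
\begin{equation}\label{e:rec2}
\big|T_S\big(T_v(E-\overline T_v)-1\big)F(x)\big|\le o(1)\|F\|\qquad\text{if }v\notin S .
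\end{equation}
Now $T_v$ and $E-T_w$ are units. So \eqref{e:rec2} says that an average of products of units is close to the identity. The next lemma exploits this. It is a quantitative form of the fact that the identity is an extreme point of the unit ball of a Banach algebra \cite{BK}.

\begin{lem}\label{lem:extreme}
Let $(G,G')$ be a random pair of bounded operators, depending on at most three random sites, each of which takes any given value with probability $O(1/D)$. Suppose that with probability $1-O(1/D)$ the sites are distinct and the following holds: for all small $\eps>0$ and all $\lambda\in\C$ with $|\lambda|=\sqrt\eps$, the operator $1+\eps G+\eps\lambda G'$ is a linear combination of products of units at these sites, with coefficients of total modulus at most $1+C\eps^2$.

If $R$ is bounded and $R\expect G\approx0$, then $R\expect G'\approx0$.
\end{lem}

\begin{proof}
Fix $N$ and $\eps$. Let $|S|\le N$ and $k=\lceil\eps^{-2}\rceil$, and consider
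\[
\phi(\lambda)=T_SR\,(1+\eps\expect G+\eps\lambda\expect G')^kF(x).
\]
Write the power as the expectation of a product of $k$ independent copies, and expand $R$ into monomials. With probability $1-o(1)$, the random sites are distinct, good, and avoid $S$ and the given monomial of $R$. On this event we use Lemma~\ref{lem:units}, and on its complement we use \eqref{e:crude}. Since $(1+C\eps^2)^k\le C$, we find
\[
|\phi(\lambda)|\le(C_{N,R}+o(1))\|F\|\qquad\text{for }|\lambda|=\sqrt\eps ,
\]
with $C_{N,R}$ independent of $\eps$. As $R\expect G$ is null, the same bound holds for the polynomial $T_SR(1+\eps\lambda\expect G')^kF(x)$. Cauchy's estimate for its linear coefficient gives
\[
|T_SR\,(\expect G')F(x)|\le\frac{C_{N,R}+o(1)}{k\eps^{3/2}}\|F\|\le(C_{N,R}\sqrt\eps+o(1))\|F\| .
\]
Finally $\eps$ is arbitrary.
\end{proof}

\begin{lem}\label{lem:spins}
Let $u,u'\in B_2(y)$ be distinct sites.
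\begin{enumerate}[\rm (i)]
\item $\sigma_u^2\approx1$. Hence $p_u^+p_u^-\approx0$, $(p_u^\pm)^2\approx p_u^\pm$ and $\overline T_u\,p_u^\pm\approx m_\pm p_u^\pm$.
\item $\expect_bs_{u+b}s_{u'+b}\approx\sigma_u\sigma_{u'}$.
\item Suppose $u$ is good. Let $A$ be bounded, and suppose its monomials containing $T_u$ have coefficients of total modulus $O(1/D)$. Then $|(s_u-\sigma_u)AF(x)|\le o(1)\|F\|$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) Take independent uniform $b,b'$, and let $v=u+b$, $v'=u+b'$, $w=u+b+b'$. Set
\[
G=T_v(E-T_w)+T_{v'}(E-T_w)-2,\qquad G'=\frac{\rho^2}2(s_vs_{v'}-1).
\]
Given $v$, the site $w$ is a uniform neighbour of $v$, and the same holds for $v'$. So $\expect G\approx0$ by \eqref{e:rec2}.

When the three sites are distinct, expanding in products of the $P_\pm$ identifies operators on these sites with functions of $(s_v,s_{v'},s_w)\in\{\pm1\}^3$. In this identification,
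\[
T_v(E-T_w)-1=\rho^2(s_vs_w-1)-\ii\rho\cos\theta\,(s_v-s_w).
\]
Hence, with $\ell=s_v+s_{v'}-2s_w$,
\[
G-G'=-\frac{\rho^2}4\ell^2-\ii\rho\cos\theta\;\ell .
\]
Taking $\varphi_\pm=\pm\rho\sqrt\eps-2\eps\rho\cos\theta$, we get
\[
1+2\eps(G-G')=\tfrac12\big(\ee^{\ii\varphi_+\ell}+\ee^{\ii\varphi_-\ell}\big)+O(\eps^2),
\]
and each $\ee^{\ii\varphi\ell}$ is a product of units. Next, with $\beta=\eps\rho^2(1+\lambda)$,
\[
1+2\eps(1+\lambda)G'=(1-\beta)+\beta s_vs_{v'}.
\]
Since $|1+\lambda|\le1+\Re\lambda+|\lambda|^2/2$, we have $|1-\beta|+|\beta|\le1+C\eps^2$ for $|\lambda|=\sqrt\eps$. The average of the last two displays is $1+\eps G+\eps\lambda G'$. So Lemma~\ref{lem:extreme} applies with $R=1$, and $\expect G'=\frac{\rho^2}2(\sigma_u^2-1)$ is null.

(ii) Let $v=u+b$ and $v'=u'+b$. Take $G=-P_-(v)$, $G'=P_-(v)s_{v'}$ and $R=p_u^+$. Then $R\expect G=-p_u^+p_u^-\approx0$, and
\[
1+\eps G+\eps\lambda G'=(1-\eps)+\eps\big(P_+(v)+\lambda P_-(v)s_{v'}\big).
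\]
Choose $\omega$ and $\varphi\in(0,\pi/2)$ with $\ii\omega=\lambda/|\lambda|$ and $\tan\varphi=|\lambda|$. Then
\[
P_+(v)+\lambda P_-(v)s_{v'}=\frac1{2\cos\varphi}\sum_\pm\big(P_+(v)\pm\omega P_-(v)\big)\big(\cos\varphi\pm\ii s_{v'}\sin\varphi\big),
\]
and $1/\cos\varphi\le1+\eps$. So Lemma~\ref{lem:extreme} gives $p_u^+\expect_bP_-(v)s_{v'}\approx0$. That is, $p_u^+\expect_bs_vs_{v'}\approx p_u^+\sigma_{u'}$. Exchanging the signs gives $p_u^-\expect_bs_vs_{v'}\approx-p_u^-\sigma_{u'}$. Add the two relations.

(iii) We have $1-\overline T_u(E-\overline T_u)=\rho^2(1-\sigma_u^2)$. Therefore
\[
T_u-\overline T_u=\rho^2(1-\sigma_u^2)\,T_u+\overline T_u\big(T_u(E-\overline T_u)-1\big).
\]
The first term is null by (i). For the second, use \eqref{e:rec2} and note that $\overline T_u$ does not contain $T_u$.
\end{proof}

\subsection{Deleting the edges of a link}

Let $y'$ be a neighbour of $y$, and fix an integer $k\ge1$. For $\bb=(b_1,\dots,b_k)$ put $u_i=y+b_i$ and $u_i'=y'+b_i$. We call $\bb$ \emph{admissible} if $b_1,\dots,b_k$ and $y'-y$ lie on distinct coordinate axes, and all $u_i,u'_i$ are good. A uniform $\bb$ is admissible with probability $1-o(1)$. Let $\expect_\bb$ be the average over admissible $\bb$.

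Let $\cF_\bb$ be the set of all edges of the form $\{u_i+b,u'_i+b\}$. For signs $\xi,\xi'$ define
\[
\Pi_\bb^{\xi\xi'}=\prod_{i=1}^kP_\xi(u_i)P_{\xi'}(u_i'),\qquad\Xi_\bb^{\xi\xi'}=\Pi_\bb^{\xi\xi'}\prod_{e\in\cF_\bb}(1+aT_e).
\]
The last product deletes the edges of $\cF_\bb$. Its effect depends on whether the two phases agree.

\begin{lem}\label{lem:link}
For fixed $k$ the following hold.
\begin{enumerate}[\rm (i)]
\item If $\xi\ne\xi'$, then $\big|\big(p_y^\xi p_{y'}^{\xi'}-\ee^{-k}\expect_\bb\Xi_\bb^{\xi\xi'}\big)F(x)\big|\le o(1)\|F\|$.
\item If $\bb$ is admissible, then $|\Xi_\bb^{++}F(x)|\le(\ee^{k\cos2\theta}+o(1))\|F\|$.
\item If $y$ is good, then $|P_-(y)p_y^+F(x)|\le o(1)\|F\|$.
\end{enumerate}
\end{lem}

\begin{proof}
Fix an admissible $\bb$ and any two signs, and drop them from the notation. Since $T_e^2=0$, we have $\Xi=\Pi\,\ee^\Theta$ with $\Theta=a\sum_{e\in\cF}T_e$. We claim that
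\begin{equation}\label{e:Xi}
\big|\big(\Xi-\ee^{km_\xi m_{\xi'}}\Pi\big)F(x)\big|\le o(1)\|F\| .
\end{equation}
Only $O(k^2)$ edges arise from more than one $i$, so Lemma~\ref{lem:spins}(ii) gives
\[
\Theta\approx\sum_i\expect_bT_{u_i+b}T_{u_i'+b}\approx\sum_i\overline T_{u_i}\overline T_{u'_i}.
\]
In these operators, monomials containing one of the sites $u_i,u_i'$ have total weight $O(1/D)$. By Lemma~\ref{lem:spins}(iii), we may thus replace $P_\xi(u_i)$ and $P_{\xi'}(u'_i)$ by $p^\xi_{u_i}$ and $p^{\xi'}_{u_i'}$, one at a time. We then apply Lemma~\ref{lem:spins}(i) and undo the replacement. For each fixed $j$ this yields
\[
\big|\Pi\big(\Theta^j-(km_\xi m_{\xi'})^j\big)F(x)\big|\le o(1)\|F\|.
\]

It remains to bound the tail of the exponential series, which stops at $j\le kD$. The operator $\Pi\Theta^j$ has degree at most $2j+2k$, and its coefficients have total modulus at most $C^k(2k)^j$. Apply \eqref{e:crude} with $h=\min(1,D^{0.54}/j)$. We get
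\[
\frac{|\Pi\Theta^jF(x)|}{j!}\le C^k\|F\|\times\begin{cases}(Ck)^j/j!&\text{if }j\le D^{0.54},\\ (kD)^{2k}\,(Ck^2D^{-0.08})^j&\text{if }D^{0.54}<j\le kD.\end{cases}
\]
The first bound is summable and the sum of the second tends to zero. This proves \eqref{e:Xi}.

Item (ii) follows from \eqref{e:Xi} and Lemma~\ref{lem:units}, since $\Re m^2=\cos2\theta$. For (i), Lemma~\ref{lem:spins}(i)--(ii) gives
\[
p_y^\xi p_{y'}^{\xi'}\approx\big(p_y^\xi p_{y'}^{\xi'}\big)^k\approx\big(\expect_bP_\xi(y+b)P_{\xi'}(y'+b)\big)^k\approx\expect_\bb\Pi_\bb^{\xi\xi'} .
\]
We conclude by \eqref{e:Xi}, as $m_+m_-=1$. Item (iii) follows from Lemma~\ref{lem:spins}(iii) and $p_y^-p_y^+\approx0$.
\end{proof}

\section{The Peierls estimate}\label{sec:peierls}

Throughout this section we assume \textbf{(H)}, and we fix $x^0=z+t$ with $t\in\cC_{1+\kappa}$.

\subsection{The cost of disagreements}

A \emph{defect at $y$} is an operator $p_y^\xi p_{y'}^{\xi'}$ with $y'\sim y$ and $\xi\ne\xi'$, or the operator $P_-(y)p_y^+$ when $y$ is good.

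\begin{prp}\label{prp:defects}
Let $\eps>0$, let $\delta\le\delta_0(I,\eps)$, and let $d$ be large. Let $x=x^0+\tau^0$, with $\tau^0$ real and $\mass(\tau^0)\le\kappa M/2$. Let $A_1,\dots,A_n$ be defects at sites $y_1,\dots,y_n$ whose mutual distances exceed $20$, good sites being defined with respect to $x$. Then
\[
|A_1\cdots A_nZ(x)|\le\eps^n\,W_{x^0}(\tau^0)\,|Z(x^0)| .
\]
\end{prp}

\begin{proof}
Fix $k$ with $\ee^{-2k\rho^2}\le\eps/2$ for all $E\in I$. For a defect of the first kind, write
\[
A_j=A_j'+\ee^{-k}\expect_\bb\Xi_{j,\bb}^{\xi_j\xi_j'}.
\]
For a defect of the second kind, put $A_j'=A_j$. These operators involve only the ball $B_4(y_j)$, and depend only on the restriction of $x$ to that ball. Expand the product and fix the tuples $\bb$. We must bound terms of the form
\[
\prod_{j\in J}A_j'\prod_{j\notin J}\Xi_j^{\xi_j\xi_j'}Z(x).
\]
The balls are disjoint. So applying to $Z$ any operators attached to the other balls gives a polynomial which satisfies \eqref{e:rec} on $B_3(y_j)$. Hence Lemma~\ref{lem:link} can be used in one ball after another. Below, each $o(1)$ is the one from that lemma and does not depend on $n$.

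\smallskip
\textbf{Step 1:} By Lemma~\ref{lem:link}(i) and (iii), the term has modulus at most
\[
o(1)^{|J|}\ \max_\tau\ \frac1{W_x(\tau)}\Big|\prod_{j\notin J}\Xi_j^{\xi_j\xi_j'}Z(x+\tau)\Big| ,
\]
where $\tau$ is real, is supported in the balls $B_4(y_j)$ with $j\in J$, and has $\ell^1$ norm at most $D^{0.55}$ in each of them.

\smallskip
\textbf{Step 2:} We have
\[
\Big|\prod_{j\notin J}\Xi_j^{\xi_j\xi_j'}Z(x+\tau)\Big|\le\Big|\prod_{j\notin J}\Xi_j^{++}Z(x+\tau)\Big| .
\]
Indeed, deleting the edges produces the polynomial $Z'$ of a subgraph. By \eqref{e:P}, the operators $P_+(u)$ and $P_-(u)$ shift $x_u$ by $-m$ and $-\overline m$, with prefactors of equal modulus. As $\Im(-m)>0$, the inequality is Lemma~\ref{lem:reflect}.

\smallskip
\textbf{Step 3:} Apply Lemma~\ref{lem:link}(ii) in the remaining balls. The term is now bounded by
\[
o(1)^{|J|}\big(\ee^{k\cos2\theta}+o(1)\big)^{n-|J|}\max_\tau\frac{|Z(x+\tau)|}{W_x(\tau)},
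\]
where $\tau$ ranges over such shifts in all $n$ balls. A ball of radius $6$ meets at most one of them, so $\mass(\tau^0+\tau)\le\kappa M$. By Lemma~\ref{lem:H}(b) and \eqref{e:W}, the maximum is at most $W_{x^0}(\tau^0)|Z(x^0)|$.

\smallskip
Summing over $J$, each defect contributes at most $\ee^{-k}\ee^{k\cos2\theta}+o(1)=\ee^{-2k\rho^2}+o(1)\le\eps$.
\end{proof}

\subsection{Suppression of the conjugate phase}

The \emph{plane} of a site $u$ is the set of $L^2$ sites which agree with $u$ in the coordinates $3,\dots,d$. We now adapt the argument of Peierls \cite{Peierls}. The weights are complex, so we use an identity which is linear in the contours.

\begin{prp}\label{prp:peierls}
Let $\eps>0$, let $\delta\le\delta_0(I,\eps)$, let $r\ge1$, and let $d$ be large in terms of $\delta$ and $r$. Let $u_1,\dots,u_j$, with $j\le r$, be good sites whose planes are at mutual distances greater than $20$. Let $S$ be a set of at most $j$ other sites. Then
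\[
\Big|\Big\langle T_S\prod_{i=1}^jP_-(u_i)\Big\rangle_{x^0}\Big|\le\eps^j+\frac{C_r}{\eta^{3r+1}L^2}.
\]
\end{prp}

\begin{proof}
Write $A=T_S\prod_iP_-(u_i)$, and omit $x^0$ from the brackets.

\smallskip
\textbf{Step 1:} We insert the $+$ phase at a distant point of each plane. Let $\overline p_i$ be the average of $p_y^+$ over the plane of $u_i$. It is an affine function of $Y=\sum_v\mu_vT_v$, where $\mu$ is a probability vector with entries at most $L^{-2}$. For any operator $A'$,
\[
\av{A'Y}-\av{A'}\av{Y}=\frac{\dd}{\dd\beta}\av{A'}_{x^0+\beta\mu}\Big|_{\beta=0}.
\]
For $|\beta|\le\eta L^2/2$, \eqref{e:herglotz} gives $|\av{T_{S'}}_{x^0+\beta\mu}|\le(2/\eta)^{|S'|}$ for all $S'$. By Cauchy's estimate,
\[
\Big\langle A\prod_i\overline p_i\Big\rangle=\av A\prod_i\av{\overline p_i}+O\big(C_r\eta^{-3r-1}L^{-2}\big).
\]
By Lemma~\ref{lem:H}(a), $|\av{T_v}|\le C$ at all sites and $|\av{T_v}-m|\le C\delta$ at good sites. Hence $|\av{\overline p_i}|\ge1/2$. It therefore suffices to prove that
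\begin{equation}\label{e:goal}
\Big|\Big\langle T_S\prod_iP_-(u_i)\,p^+_{y_i}\Big\rangle\Big|\le(\eps/2)^j
\end{equation}
for arbitrary $y_i$ in the plane of $u_i$.

\smallskip
\textbf{Step 2:} We decompose into contours. Consider one plane, with its two sites $u,y$, and a configuration $\omega$ of signs on it. Call two edges of the plane adjacent if they lie on a common unit square. A \emph{contour} of $\omega$ is a connected component of the set of edges whose endpoints have opposite signs.

Fix a simple path from $u$ to $y$ in the plane. If $\Gamma$ is a contour of $\omega$, let $c_\Gamma(\omega)$ be the sum of the increments of $\mathbf 1_{\omega=+}$ along the edges of the path which belong to $\Gamma$. Otherwise let $c_\Gamma(\omega)=0$. Then
\begin{equation}\label{e:contours}
\mathbf 1_{\omega_y=+}-\mathbf 1_{\omega_u=+}=\sum_\Gamma c_\Gamma(\omega).
\end{equation}
If $\Gamma$ has $n$ edges, then $|c_\Gamma|\le n$, and $c_\Gamma$ depends only on the signs at the vertices of the squares containing an edge of $\Gamma$. There are at most $6n$ such vertices.

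The dual edges of a contour, oriented with $+$ on their left, form a cycle. If this cycle lies in a contractible box containing neither $u$ nor $y$, its signed intersection with the path is zero. So $c_\Gamma$ vanishes identically unless $\Gamma$ comes within distance $Cn$ of $u$ or $y$. This leaves at most $C^n$ sets $\Gamma$ with $n$ edges.

To a function $\phi$ of the signs, associate the operator $\sum_\omega\phi(\omega)\prod_vp_v^{\omega_v}$. Since $p_v^++p_v^-=1$, the sites on which $\phi$ does not depend drop out. Thus \eqref{e:contours} gives an exact identity
\[
P_-(u)\,p_y^+=P_-(u)\,p_u^++P_-(u)\sum_\Gamma\widehat c_\Gamma .
\]
Here $\widehat c_\Gamma$ is a combination of at most $2^{6n}$ products of at most $6n$ factors $p_v^\pm$, with coefficients bounded by $n$. In each product, the two endpoints of every edge of $\Gamma$ carry opposite signs.

\smallskip
\textbf{Step 3:} Insert this identity in each of the $j$ planes and expand. The term $P_-(u)p_u^+$ is a defect. In a contour with $n$ edges, select at least $n/C$ edges at mutual distances greater than $20$. The corresponding pairs of factors are defects.

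Every remaining factor is a $p_v^\pm$, a $P_-(u_i)$, or a $T_v$ with $v\in S$. Each is a combination of shifts of a single coordinate by $0$ or $\pm1$, with coefficients of total modulus at most $C$. The resulting total shift $\tau^0$ satisfies $\mass(\tau^0)\le Cr$, because a ball of radius $6$ contains boundedly many sites of each plane. It vanishes at $u_i$ whenever the term $P_-(u_i)p_{u_i}^+$ was chosen, so $u_i$ is then still good. By \eqref{e:W}, $W_{x^0}(\tau^0)$ is at most $C$ per remaining factor.

Proposition~\ref{prp:defects}, applied with some $\eps'$, now bounds the left side of \eqref{e:goal} by
\[
C^j\Big(\eps'+\sum_{n\ge1}C^n(\eps')^{n/C}\Big)^j .
\]
This is at most $(\eps/2)^j$ if $\eps'$ is small in terms of $I$ and $\eps$.
\end{proof}

\section{Absolute continuity}\label{sec:ac}

We now prove Proposition~\ref{prp:boot}. Fix $t\in\cC_1$ and a site $v_0$ with $t_{v_0}=0$, and let $x=z+t$. We must bound $\av{T_{v_0}}_x-m_z$.

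We will write this difference as an average over self-avoiding walks of length of order $D$, with a factor $m_z$ per step. As $|m_z|$ is close to $1$, nothing is gained by taking absolute values. However, a walk of this length typically contains detours around three sides of a square, and inserting one more hardly changes its law. In the $+$ phase, a detour multiplies the weight of the walk by about $m^4$, which differs from $1$ for $E\in I$. In the $-$ phase the factor would be $m^2\overline m^2=1$. This is why we need Proposition~\ref{prp:peierls}.

In this section, $o_d(1)$ denotes a quantity which tends to zero as $d\to\infty$ with $\delta$ and the other parameters fixed, uniformly in $z$, $t$, $v_0$ and large $L$.

\subsection{The self-avoiding walk expansion}

For a self-avoiding walk $P=(v_0,\dots,v_j)$, write $|P|=j$, and let $P^-$ be $P$ without its last vertex. Define
\[
\psi(P)=\av{T_P}_x,\qquad f(P)=\psi(P)-m_z\psi(P^-),
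\]
with $\psi(\emptyset)=1$. Our aim is to bound $f(v_0)$. Sums over $w$ below run over the $n(P)$ self-avoiding one-step extensions $Pw$. Applying $T_{P^-}$ to \eqref{e:rec} gives
\begin{equation}\label{e:psi}
(z+t_{v_j})\psi(P)-a\sum_w\psi(Pw)=\psi(P^-).
\end{equation}
Since $m_zz=1+m_z^2$, this is equivalent to the following equation of Kirkwood--Salsburg type:
\begin{equation}\label{e:KS}
f(P)=m_za\sum_wf(Pw)+m_z^2\big(a\,n(P)-1\big)\psi(P)-m_zt_{v_j}\psi(P).
\end{equation}

We call a walk \emph{regular} if it is self-avoiding and has at most $D^{1/10}$ vertices in each ball of radius $6$. All walks below have length $O(D)$.

\begin{lem}\label{lem:L2}
Assume $\eta=\delta$ or \emph{\textbf{(H)}}. There is $C_1$ such that for all regular $P$, all extensions $Pw$, and all $j=O(D)$,
\[
|\psi(Pw)|\le C_1|\psi(P)|,\qquad|t_w\psi(Pw)|\le C_1\min(1,|t_w|)\,|\psi(P)|,
\]
\[
\sum_{P\text{ regular},\ |P|=j}a^j|\psi(P)|^2\le C_1 .
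\]
In the first case $C_1$ depends only on $\delta$. In the second it depends only on $I$.
\end{lem}

\begin{proof}
We use conservation of the current on a tree, as in \cite{ASW}. Put $J(P)=-\Im\big(\psi(P)\overline{\psi(P^-)}\big)$, which is positive by \eqref{e:herglotz}. Multiplying \eqref{e:psi} by $\overline{\psi(P)}$ and taking imaginary parts gives
\[
J(P)=\Im x_{v_j}\,|\psi(P)|^2+a\sum_wJ(Pw).
\]
Hence $\sum_{|P|=j}a^jJ(P)\le|\psi(v_0)|$.

If $\eta=\delta$, then $J(P)\ge\delta|\psi(P)|^2$, and all ratios $\psi(Pw)/\psi(P)$ are bounded by $1/\delta$. By \eqref{e:psi}, the inverse of such a ratio is $t_w+O(1/\delta)$. The claims follow.

Under \textbf{(H)}, apply Lemma~\ref{lem:H}(c) with $Q=P$ and $A=T_w$, and then Lemma~\ref{lem:H}(a) and \eqref{e:lower}. This gives the first two bounds. Taking $A=T_w-m$ shows that $|\psi(Pw)/\psi(P)-m|\le C\delta$ for good $w$. All but $o(D)$ neighbours $w$ of $v_j$ are good and lie outside $P$. So $J(P)\ge a\sum_wJ(Pw)\ge\frac\rho2|\psi(P)|^2$, which gives the last bound.
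\end{proof}

Let $\mathbf P_n$ be the uniform non-backtracking walk of length $n$ from $v_0$. For $n\ge1$, each such walk has probability $(1+a)^{-1}a^n$. Define $\Phi(P)=m_z^{|P|}f(P)$ if $P$ is regular, and $\Phi(P)=0$ otherwise. By Lemma~\ref{lem:L2},
\begin{equation}\label{e:Phi}
\big(\expect|\Phi(\mathbf P_n)|^2\big)^{1/2}\le C_1'\,|m_z|^n,\qquad C_1'=(C_1+1)C_1^{1/2}.
\end{equation}

\begin{lem}\label{lem:expansion}
Assume $\eta=\delta$ or \emph{\textbf{(H)}}. For $1\le n=O(D)$, we have $f(v_0)=\expect\Phi(\mathbf P_n)+o_d(1)$.
\end{lem}

\begin{proof}
Iterate \eqref{e:KS} $n$ times, stopping at any walk which is not regular. The regular walks of length $n$ contribute $(1+a)\expect\Phi(\mathbf P_n)$. The error term at $P=(v_0)$ is $m_z^2a\psi(v_0)=o_d(1)$.

Every other term is attached to a self-avoiding walk $P$ of some length $j\in[1,n]$, with $P^-$ regular. By Lemma~\ref{lem:L2}, its modulus is at most $(C_1+1)\,a^j|\psi(P^-)|\,e(P)$, where
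\[
e(P)=\begin{cases}|a\,n(P)-1|+\min(1,|t_{v_j}|)&\text{if $P$ is regular,}\\ 1&\text{otherwise.}\end{cases}
\]
Put $e=0$ on walks which are not self-avoiding. By Cauchy--Schwarz and Lemma~\ref{lem:L2}, the total error is at most $2C_1'\sum_{j=1}^n(\expect e(\mathbf P_j)^2)^{1/2}$.

For regular $P$ we have $|a\,n(P)-1|\le aD^{1/10}$, and this quantity vanishes unless $v_j$ is adjacent to a vertex of $P$ other than $v_{j-1}$. Also $\min(1,|\tau|)^2\le\varpi(\tau)$. By Lemma~\ref{lem:walks}, the sum is therefore
\[
O\big(n\,aD^{1/10}D^{-1/2}+(M/D)^{1/2}+n(MD^{-3})^{1/2}+nD^{-3}\big)=o_d(1).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prp:boot} for $\eta=\delta$]
Here $|m_z|$ is bounded away from $1$, uniformly in $E\in I$. Fix $n$ with $C_1'|m_z|^n\le\delta/4$, and apply \eqref{e:Phi} and Lemma~\ref{lem:expansion}.
\end{proof}

\subsection{Inserting detours}\label{sec:detour}

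\begin{proof}[Proof of Proposition~\ref{prp:boot} under \emph{\textbf{(H)}}]
Since $I$ avoids $0$ and $\pm2$, we may fix $\eps>0$ with $|\cos2\theta|\le1-4\eps$ on $I$. We take $\delta$ small enough for Proposition~\ref{prp:peierls} to hold with this $\eps$, and such that
\begin{equation}\label{e:q}
\Big|\frac{1+m_z^2m^2}2\Big|\le|\cos2\theta|+C\delta\le1-3\eps .
\end{equation}
Let $r$ and $K$ be large integers, to be chosen below. Put $N=KD$ and $n=2rN$.

\smallskip
\textbf{Step 1:} We construct $2^r$ coupled walks. Let $Q=(v_0,\dots,v_n)$ have the law of $\mathbf P_n$. Independently, for $1\le i\le r$, choose a uniform integer $j_i$ in $((2i-2)N,(2i-1)N]$ and a uniform coordinate vector $b_i$. Set
\[
w_i=v_{j_i-1}+b_i,\qquad w_i'=v_{j_i}+b_i .
\]
For $J\subset\{1,\dots,r\}$, let $Q^J$ be obtained from $Q$ by inserting $w_i,w_i'$ between $v_{j_i-1}$ and $v_{j_i}$, for each $i\in J$. Let $\cG$ be the event that:
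\begin{itemize}
\item $Q$ is self-avoiding and has at most $40$ vertices in each ball of radius $6$;
\item all $w_i,w_i'$ are good and lie outside $Q$;
\item for $i\ne l$, the planes of $w_i,w_i'$ are at distance greater than $20$ from those of $w_l,w_l'$.
\end{itemize}
The first and third conditions hold with probability $1-o_d(1)$ by Lemma~\ref{lem:walks}. Given the first, the second fails for only $o(D)$ values of each $b_i$. So $\prob(\cG)=1-o_d(1)$. On $\cG$, every $Q^J$ is regular.

\smallskip
\textbf{Step 2:} Each $Q^J$ is nearly uniform. Let $h$ be the density of $P\mapsto\prob(\cG,\ Q^J=P)$ with respect to the law of $\mathbf P_{n+2|J|}$. A detour at position $j$ of a walk forces step $j+2$ to be the opposite of step $j$. The $i$-th detour of $Q^J$ starts in a deterministic window of $N$ positions. Let $N_i(P)$ count the positions $j$ of this window at which $P$ has these two steps opposite. The walk $Q^J$ and the positions of its detours determine $Q$ and $(b_i)_{i\in J}$. Therefore
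\[
h\le\prod_{i\in J}\frac{(D-1)^2N_i}{ND}\le\prod_{i\in J}\frac{N_i}K .
\]
Given the past, a step of a non-backtracking walk takes a prescribed value with probability at most $a$. So $N_i$ is stochastically dominated by a binomial variable with parameters $N$ and $a$, whose mean is $K(1+a)$.

Let $d\to\infty$ and then $K\to\infty$. Then $(N_i/K-1)_+\to0$ in every $L^p$ with $p<\infty$. By H\"older's inequality, $(h-1)_+\to0$ in $L^1$ and $h$ is bounded in $L^4$. As $\expect h=\prob(\cG)\to1$, we get $h\to1$ in $L^1$, and hence in $L^2$. Together with \eqref{e:Phi} and Lemma~\ref{lem:expansion}, this shows that
\begin{equation}\label{e:each}
\big|f(v_0)-\expect[\mathbf 1_\cG\,\Phi(Q^J)]\big|\le\delta/8\qquad\text{for every }J,
\end{equation}
provided $K$ is large in terms of $r$ and $\delta$, and $d$ is large.

\smallskip
\textbf{Step 3:} We average over $J$. All the $Q^J$ end at $v_n$, so on $\cG$,
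\[
2^{-r}\sum_J\Phi(Q^J)=m_z^n\,\big\langle(T_Q-m_zT_{Q^-})A\big\rangle_x,\qquad A=\prod_{i=1}^r\frac{1+m_z^2T_{w_i}T_{w_i'}}2 .
\]
Since $T_w-m=(\overline m-m)P_-(w)$, each factor of $A$ equals
\[
\frac{1+m_z^2m^2}2+\frac{m_z^2(\overline m-m)}2\big(P_-(w_i)T_{w_i'}+mP_-(w'_i)\big).
\]
The second coefficient has modulus at most $1$. Let $t'\in\cC_{1+\kappa}$ agree with $t$ off $Q$, so that the $w_i,w_i'$ remain good. Expand $A$, and apply Proposition~\ref{prp:peierls} to each term. By \eqref{e:q},
\[
|\av A_{z+t'}|\le(1-3\eps+2\eps)^r+\frac{C_r}{\eta^{3r+1}L^2}\le2(1-\eps)^r
\]
for $L$ large in terms of $r$ and $\eta_*$. Lemma~\ref{lem:H}(c), applied to $Q$ and to $Q^-$, now gives
\[
\Big|2^{-r}\sum_J\Phi(Q^J)\Big|\le4(1-\eps)^r\big(|\psi(Q)|+|\psi(Q^-)|\big)\qquad\text{on }\cG .
\]
Take expectations, and use Lemma~\ref{lem:L2} and \eqref{e:each}. We obtain
\[
|f(v_0)|\le C(1-\eps)^r+\delta/8,
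\]
where $C$ depends only on $I$. Choose $r$ with $C(1-\eps)^r\le\delta/4$, then $K$, then $d$, and finally $L$.
\end{proof}

\subsection{Proof of the main results}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Fix $\delta$ and $d$ as in Proposition~\ref{prp:boot}. Let $E\in I$ and $\eta_*\in(0,\delta]$, and let $L$ be large. The set of $\eta\in[\eta_*,\delta]$ with $\Delta(E+\ii\eta)\le\delta/2$ is closed and contains $\delta$. It is also open, by the continuity of $\Delta$ and Proposition~\ref{prp:boot}. So it is the whole interval.

Taking $t=0$, the Stieltjes transform of the rescaled measure $\rho_\Lambda$ is within $\delta/2$ of $m_z$ for $\eta\in[\eta_*,\delta]$. Let $L\to\infty$. This gives the same bound for $g_d$, and $\eta_*$ is arbitrary.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:ac}]
Apply Theorem~\ref{thm:main} on a compact neighbourhood of $I$ in $(-2,2)\setminus\{0\}$. There, the densities $-\pi^{-1}\Im g_d(\cdot+\ii\eta)$ are bounded uniformly in $\eta\le\delta$, and lie within $\delta/\pi$ of $-\pi^{-1}\Im m_{\cdot+\ii\eta}$. Letting $\eta\downarrow0$ gives the first claim. For the second, choose $I$ carrying nearly all the mass of the semicircle law.
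\end{proof}

\appendix

\section{Estimates on non-backtracking walks}

Let $(v_j)_{j\le n}$ be the uniform non-backtracking walk from $v_0$, with $n=O(D)$. We assume $L>2n+200$, so the walk behaves as in $\Z^d$.

\begin{lem}\label{lem:walks}
\leavevmode
\begin{enumerate}[\rm (i)]
\item With probability $1-O(D^{-6})$, the walk spends at most $40$ units of time in each ball of radius $6$. It is self-avoiding with probability $1-O(1/D)$.
\item For each $j$, the probability that $v_j$ is adjacent to some $v_i$ with $i\le j-2$ is $O(1/D)$.
\item If $\mass(t)\le M$, then $\expect\varpi(t_{v_j})$ is $O(M/D)$ for $j\ge1$, and $O(MD^{-3})$ for $j\ge6$.
\item If $j-i\ge60$, the planes of $v_i$ and $v_j$ are at distance greater than $24$ with probability $1-O(1/D)$.
\end{enumerate}
\end{lem}

\begin{proof}
Consider the sequences of $\ell$ coordinate vectors with a prescribed sum. The sum has at most $\ell$ nonzero coordinates, and any other axis which is used must be used at least twice. So there are $O_\ell(D^{\ell/2})$ such sequences. A ball of radius $R$ has at most $(D+1)^R$ sites. Hence, conditionally on the past,
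\begin{equation}\label{e:anti}
\prob\big(\text{the sum of the next $\ell$ steps lies in a given ball of radius $R$}\big)=O_{\ell,R}(D^{R-\ell/2}).
\end{equation}

(i) Take $\ell=40$ and $R=12$, and sum over pairs of times. With probability $1-O(D^{-6})$, vertices at least $40$ steps apart are at distance greater than $12$. This gives the first claim. On this event, a self-intersection is a return after between $4$ and $39$ steps. By \eqref{e:anti} with $\ell=4$ and $R=0$, such a return occurs with probability $O(nD^{-2})$.

(ii) With probability $1-O(1/D)$, the last $\min(j,40)$ steps use distinct axes. Then $v_i$ is at distance $j-i$ from $v_j$ for $j-i\le40$. Earlier vertices are covered by the proof of (i).

(iii) Condition on the walk up to time $j-1$ for the first bound. For the second, condition up to time $j-6$, and use \eqref{e:anti} with $\ell=6$ and $R=0$.

(iv) With probability $1-O(1/D)$, the last $60$ steps avoid the first two axes. In that case, the two planes are within distance $24$ only if the sum of these steps lies in a ball of radius $24$ determined by the past. Apply \eqref{e:anti}.
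\end{proof}

\end{document}
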